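\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\xv}{\mathbf{x}}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Systems inducing a $(2\times 4)$-system are uncommon]{A short proof that systems inducing a $(2\times 4)$-system are uncommon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of linear equations over $\F_q$ is \emph{uncommon} if, for large $n$, some two-colouring of $\F_q^n$ has fewer monochromatic solutions than a random one by a constant factor. Kam\v{c}ev, Liebenau and Morrison showed, for odd $q$, that an irredundant system is uncommon as soon as it implies two independent equations in four of its variables. In particular, this applies to systems containing a four-term arithmetic progression.

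We give a short self-contained proof of their theorem, valid for every prime power $q$. The colouring comes from biasing a random colouring on many copies of the four-point pattern that share a single point. The argument uses no Fourier analysis, and its main step amounts to finding the sum, the product and the sum of fourth powers of the numbers $1,1,-2$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in Ramsey theory is whether random colourings minimise the number of monochromatic copies of a given structure. Structures for which they do so asymptotically are called \emph{common}. Among graphs, the triangle is common by a theorem of Goodman~\cite{goodman}, while Thomason~\cite{thomason} showed that $K_4$ is not. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{jst} went on to prove that no graph containing $K_4$ is common.

Saad and Wolf~\cite{sw} proposed the corresponding problem for systems of linear equations over finite fields. For one equation the answer is known, by their work and that of Cameron, Cilleruelo and Serra~\cite{ccs} and of Fox, Pham and Zhao~\cite{fpz}. The part of $K_4$ is played by the four-term arithmetic progression (4-AP), which Wolf~\cite{wolf} had shown to be uncommon in large cyclic groups of prime order. Saad and Wolf asked whether every system containing a 4-AP is uncommon. This was confirmed independently by Versteegen~\cite{versteegen} and by Kam\v{c}ev, Liebenau and Morrison~\cite{klm}, who obtained it from a more general theorem. Our purpose is to give a simple proof of that theorem.

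We use the terminology of~\cite{klm}. An \emph{$(m\times k)$-system} $L$ over $\F_q$ consists of $m$ linearly independent homogeneous linear equations in variables $x_1,\dots,x_k$. It \emph{induces} a system $L'$ in some of these variables if every solution to $L$ satisfies $L'$. It is \emph{irredundant} if it induces no equation $x_i=x_j$ with $i\ne j$. For an irredundant system, the expected proportion of solutions in $(\F_q^n)^k$ that are monochromatic in a uniformly random two-colouring of $\F_q^n$ is $2^{1-k}+o(1)$ as $n\to\infty$. Accordingly, $L$ is \emph{common} if the least such proportion over all two-colourings is at least $2^{1-k}-o(1)$, and \emph{uncommon} otherwise.

\begin{thm}[Kam\v{c}ev, Liebenau and Morrison, for odd $q$]\label{t:main}
For every prime power $q$ and all integers $2\le m<k$, every irredundant $(m\times k)$-system over $\F_q$ that induces a $(2\times4)$-system is uncommon.
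\end{thm}

The equations $x_1-2x_2+x_3=0$ and $x_2-2x_3+x_4=0$ form a $(2\times4)$-system, so the answer to the question of Saad and Wolf is a special case.

\begin{cor}
Every irredundant system over $\F_q$ that induces a $4$-AP is uncommon.
\end{cor}

The proof in~\cite{klm} has two substantial parts. The first, \cite[Lemma~4.1]{klm}, provides a function of mean zero for which the weighted count of solutions to a non-degenerate $(2\times4)$-system is negative. For $q\ge40$ this function is defined on a space of dimension $(q-3)^2$. Solutions are enumerated by their patterns of zero coordinates, and the sign of the count emerges from the fourth-order term of an expansion in $1/(q-3)$. Smaller $q$ are reached through a field extension. The second part suppresses the other subsystems by means of quadratic phases and Gauss sums, following Gowers~\cite{gowers}; Versteegen's proof also uses such phases. The shortest earlier proof known to us is due to Altman~\cite[Section~5]{altman}. He replaces the second part by a simple \emph{localisation} argument, and quotes the first part from~\cite{klm}.

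Our contribution is a replacement for the first part, given in Lemma~\ref{l:star}. We take $h^4$ solutions to the $(2\times4)$-system that share one point and are otherwise in general position. The shared point gets weight $1$, and the other three points of each solution get weights $1/h$, $1/h$ and $-2/h$. These solutions contribute $-2h$ to the weighted count, whereas the positive contributions are bounded independently of $h$. The same weights serve for every field, and they handle subsystems with more than four variables at the same time. We therefore also avoid the reduction to critical subsystems in~\cite{klm}.

The other ingredients are known, and we include their brief proofs so that the argument relies on no outside result. The passage from functions to colourings is standard (see~\cite{fpz}). Lemma~\ref{l:local} is a form of Altman's localisation, which is also used in~\cite{al}; a related expansion appears in~\cite[Section~2]{klm2}. The idea behind Lemma~\ref{l:star}, of signing a finite configuration so that its non-trivial solutions outweigh the constant ones, goes back to Gowers~\cite[Lemma~1]{gowers}, who did this for 4-APs with a particular signing of the $4\times4\times4$ grid.

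Section~\ref{s:prelim} describes systems by vectors and colourings by functions, and Section~\ref{s:local} contains the localisation step. We construct our function in Section~\ref{s:star}, deduce Theorem~\ref{t:main} in Section~\ref{s:proof}, and end with a question in Section~\ref{s:rems}.

\section{Preliminaries}\label{s:prelim}

From now on, $q$ is a prime power and $L$ is an irredundant $(m\times k)$-system over $\F_q$ with $m<k$. A \emph{plane} is a two-dimensional linear subspace, and $T$ always denotes a linear map.

Choose a $(k-m)\times k$ matrix $G$ whose rows are a basis for the solutions to $L$ in $\F_q^k$, and let $w_1,\dots,w_k\in W:=\F_q^{k-m}$ be its columns. A solution in $(\F_q^n)^k$ is an $n\times k$ matrix with all rows in the row space of $G$, so it equals $TG$ for a unique $n\times(k-m)$ matrix $T$. This gives the following dictionary.

\begin{obs}\label{o:dict}
The map $T\mapsto(Tw_1,\dots,Tw_k)$ is a bijection from the linear maps $W\to\F_q^n$ to the solutions to $L$ in $(\F_q^n)^k$. Hence $L$ induces $\sum_i a_ix_i=0$ if and only if $\sum_i a_iw_i=0$. In particular, $w_1,\dots,w_k$ are distinct, and if $L$ induces a $(2\times4)$-system, then some four of them span a space of dimension at most two.
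\end{obs}

Let $\cB$ be the family of non-empty subsets of $[k]$ of even size. For $f:\F_q^n\to[-1,1]$, define
\[
D(f):=\sum_{B\in\cB}\E_{T}\prod_{i\in B}f(Tw_i),
\]
where $\E_T$ is the average over all linear maps $T:W\to\F_q^n$. This quantity measures the effect of biasing a random colouring by $f$.

\begin{prop}\label{p:colour}
If $D(f)<0$ for some $n$ and some $f:\F_q^n\to[-1,1]$, then $L$ is uncommon.
\end{prop}

\begin{proof}
For $N\ge n$, let $\pi:\F_q^N\to\F_q^n$ be a coordinate projection. Independently colour each $y\in\F_q^N$ red with probability $(1+f(\pi y))/2$, and blue otherwise. A solution $\xv$ with distinct entries is monochromatic with probability
\[
\prod_{i=1}^k\frac{1+f(\pi x_i)}2+\prod_{i=1}^k\frac{1-f(\pi x_i)}2
=2^{1-k}\Big(1+\sum_{B\in\cB}\prod_{i\in B}f(\pi x_i)\Big).
\]
This expression is non-negative for every solution $\xv$. Its average over all solutions is $2^{1-k}(1+D(f))$, since $\pi T$ is uniformly distributed when $T$ is. As the $w_i$ are distinct, the proportion of solutions with a repeated entry is at most $\binom k2q^{-N}$. So in some colouring the proportion of monochromatic solutions is at most $2^{1-k}(1+D(f))+\binom k2q^{-N}$. Now let $N\to\infty$.
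\end{proof}

\section{Reducing the problem to sets of least dimension}\label{s:local}

For $B\in\cB$, let $W_B:=\spn\{w_i:i\in B\}$. Given $f:\F_q^d\to[-1,1]$, call $\prod_{i\in B}f(Tw_i)$ the \emph{weight} of a linear map $T:W_B\to\F_q^d$, and define
\[
S_B(f):=\sum_{T:W_B\to\F_q^d}\ \prod_{i\in B}f(Tw_i)
\qquad\text{and}\qquad
c_r(f):=\sum_{\substack{B\in\cB\\ \dim W_B=r}}S_B(f).
\]
If $f$ is placed in a much larger space, then the sets $B$ with $\dim W_B$ least dominate.

\begin{lem}\label{l:local}
Suppose that $\dim W_B\ge r$ for all $B\in\cB$. If $c_r(f)<0$ for some $d$ and some $f:\F_q^d\to[-1,1]$, then $L$ is uncommon.
\end{lem}

\begin{proof}
For $n\ge d$, view $\F_q^d$ as a subspace of $\F_q^n$ and extend $f$ by zero to $f_n:\F_q^n\to[-1,1]$. A map $W_B\to\F_q^n$ of non-zero weight has its image in $\F_q^d$, so $S_B(f_n)=S_B(f)$. The restriction to $W_B$ of a uniformly random linear map $W\to\F_q^n$ is uniform among the $q^{n\dim W_B}$ possibilities. Therefore, as $n\to\infty$,
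\[
D(f_n)=\sum_{B\in\cB}q^{-n\dim W_B}S_B(f)=q^{-nr}\big(c_r(f)+O(q^{-n})\big).
\]
This is negative for large $n$, and Proposition~\ref{p:colour} applies.
\end{proof}

\section{Four vectors in a plane}\label{s:star}

We now come to the main step.

\begin{lem}\label{l:star}
Suppose that $w_1,\dots,w_k$ are pairwise linearly independent and that $w_1,w_2,w_3,w_4$ lie in a plane. Then $c_2(f)<0$ for some $d$ and some $f:\F_q^d\to[-1,1]$.
\end{lem}

\begin{proof}
Let $h:=10\cdot2^k$, $M:=h^4$ and $d:=M+1$, and let $e_0,e_1,\dots,e_M$ be a basis of $\F_q^d$. For $j\in[M]$, let $P_j:=\spn\{e_0,e_j\}$, and let $T_j:W_{[4]}\to P_j$ be the isomorphism with $T_jw_1=e_0$ and $T_jw_2=e_j$. Put
\[
X_j:=\{e_0,\,T_jw_2,\,T_jw_3,\,T_jw_4\}\qquad\text{and}\qquad X:=X_1\cup\dots\cup X_M.
\]
Each $X_j$ consists of four pairwise independent vectors, and any two of the planes $P_j$ meet in $\spn\{e_0\}$. So $X$ consists of $3M+1$ pairwise independent vectors, and $X\cap P_j=X_j$.

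\begin{claim}\label{cl:planes}
If a plane $P$ contains at least three points of $X$, then $X\cap P=X_j$ for some $j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:planes}]
Each point of $X_j\setminus\{e_0\}$ has a non-zero $e_j$-coordinate, while the other points of $X$ do not. So three points taken from three different sets $X_j\setminus\{e_0\}$ are linearly independent. Hence two points of $X\cap P$ lie in the same $X_j$. They span both $P$ and $P_j$.
\end{proof}

Define $f$ to be zero outside $X$, and on $X$ set
\[
f(e_0)=1,\qquad f(T_jw_2)=f(T_jw_3)=\frac1h,\qquad f(T_jw_4)=-\frac2h\qquad(j\in[M]).
\]
Then
\begin{equation}\label{eq:three}
\sum_{x\in X}f(x)=1,\qquad
\sum_{x\in X}f(x)^4=1+\frac{18M}{h^4}=19,\qquad
\prod_{x\in X_j}f(x)=-\frac2{h^3}.
\end{equation}

Fix $B\in\cB$ with $\dim W_B=2$. If $|B|=2$, then the two vectors indexed by $B$ are a basis of $W_B$, and so $S_B(f)=\big(\sum_xf(x)\big)^2=1$. Suppose that $|B|\ge4$, and let $T:W_B\to\F_q^d$ have non-zero weight, so that $Tw_i\in X$ for all $i\in B$. There are two possibilities.
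\begin{enumerate}
\item \emph{$T$ is not injective.} Its image has dimension at most one, so it contains only one point $x$ of $X$. Thus $Tw_i=x$ for all $i\in B$. The point $x$ determines $T$, whose weight is $f(x)^{|B|}\le f(x)^4$. By~\eqref{eq:three}, all such maps together contribute at most $19$ to $S_B(f)$.
\item \emph{$T$ is injective.} Then the $Tw_i$ with $i\in B$ are at least four distinct points of $X$ in a plane. By Claim~\ref{cl:planes}, they are exactly the four points of some $X_j$. By~\eqref{eq:three}, the weight of $T$ is $-2/h^3$.
\end{enumerate}
For $B=[4]$, the $M$ maps $T_1,\dots,T_M$ are of the second kind. Summing over the at most $2^k$ sets $B$, we obtain
\[
c_2(f)\le19\cdot2^k-\frac{2M}{h^3}=19\cdot2^k-2h<0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

It remains to deal with systems for which the vectors $w_i$ are not pairwise independent.

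\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L$ be as in the theorem. Suppose first that $w_a=0$ for some $a$. As in~\cite{klm}, colour $0$ red and the rest of $\F_q^n$ blue. Every solution has $x_a=0$, so just one of the $q^{n(k-m)}$ solutions is monochromatic, and $L$ is uncommon.

Suppose next that no $w_i$ is zero, but $w_b=\lambda w_a$ for some $a\ne b$. Then $\lambda\notin\{0,1\}$, as the $w_i$ are non-zero and distinct. Define $f:\F_q\to[-1,1]$ by $f(1)=1$, $f(\lambda)=-1$ and $f(x)=0$ otherwise. Let $B\in\cB$ satisfy $\dim W_B=1$. A map $T:W_B\to\F_q$ of non-zero weight is non-zero, hence injective, so it sends the $w_i$ with $i\in B$ to distinct elements of $\{1,\lambda\}$. Thus $|B|=2$ and the weight is $-1$. For $B=\{a,b\}$ there is such a map, namely the one with $Tw_a=1$. So $c_1(f)<0$, and $L$ is uncommon by Lemma~\ref{l:local} with $r=1$.

Otherwise, the $w_i$ are pairwise linearly independent, so $\dim W_B\ge2$ for all $B\in\cB$. By Observation~\ref{o:dict}, we may relabel the variables so that $w_1,w_2,w_3,w_4$ lie in a plane. Lemma~\ref{l:star} gives a function $f$ with $c_2(f)<0$, and $L$ is uncommon by Lemma~\ref{l:local} with $r=2$.
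\end{proof}

\section{Concluding remarks}\label{s:rems}

We have aimed only for simplicity, and the margin by which our colourings beat a random colouring is very small.

\medskip

\paragraph{\textbf{Longer subsystems.}}
Over sufficiently large prime fields, Altman and Liebenau~\cite{al} and, independently, Dong, Li and Zhao~\cite{dlz} proved an analogue of Theorem~\ref{t:main} for every even $\ell\ge6$: a system is uncommon if it induces a $(2\times\ell)$-system and its shortest induced equation has $\ell-1$ variables. Both proofs use random Fourier coefficients. Our argument does not recover this result. A solution to such a $(2\times\ell)$-system can span a space of dimension $\ell-2\ge4$, and may then draw its entries from several copies of the pattern, which Claim~\ref{cl:planes} rules out when $\ell=4$.

\begin{question}
For even $\ell\ge6$, is there a comparably simple weighted configuration that can take the place of the one in Lemma~\ref{l:star}?
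\end{question}

\end{document}
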